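\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}

\title{Symplectic and Euclidean edge-colorings of $K_n$ with $p$ colors on every $K_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Gy\'arf\'as function $f(n,p,q)$ is the least number of colors in an edge-coloring of $K_n$ with at least $q$ colors on each $K_p$. A coloring built from an alternating form is used to show that $f(n,7,7)\le n^{1/4+o(1)}$ and $f(n,9,9)\le n^{1/5+o(1)}$. The best published exponents were $1/3$ and $1/4$. For every $p$, the obstructions to a $(p,p)$-coloring are indexed by binary trees, and the same coloring removes all trees with at most two cherries using the optimal $\Theta(n^{1/(p-2)})$ colors. A second coloring, built from Euclidean distances, explicitly attains the probabilistic exponent $2/(p-1)$ for every $p$.
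\end{abstract}

\section{Introduction}

An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if each set of $p$ vertices spans at least $q$ colors, and $f(n,p,q)$ is the least number of colors in such a coloring. The systematic study of this function began with Erd\H{o}s and Gy\'arf\'as \cite{EG}, who proved that
\begin{equation}\label{EGbounds}
n^{1/(p-2)}-1\le f(n,p,p)=O\left(n^{2/(p-1)}\right).
\end{equation}
Conlon, Fox, Lee, and Sudakov (CFLS) \cite{CFLS} showed that $f(n,p,p-1)=n^{o(1)}$, so $q=p$ is the first value at which the growth is polynomial.

The upper bound in \eqref{EGbounds} comes from the Local Lemma, and refinements of the probabilistic method have saved logarithmic factors \cite{BDLP}. The published improvements in the exponent multiply a coloring of CFLS type by an algebraic one. In this way Mubayi \cite{Mubayi} matched the lower bound for $p=4$, Cameron and Heath \cite{CH55} matched it for $p=5$, and Cameron \cite{Cameron} showed that $f(n,5,6)=n^{1/2+o(1)}$. Later, Cameron and Heath \cite{CH} used dot products to prove $f(n,6,6)\le n^{1/3+o(1)}$ and $f(n,8,8)\le n^{1/4+o(1)}$. Our first result replaces the dot product by an alternating form.

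\begin{theorem}\label{main}
As $n\to\infty$,
\[
f(n,7,7)\le n^{1/4+o(1)}
\qquad\text{and}\qquad
f(n,9,9),\ f(n,10,10)\le n^{1/5+o(1)}.
\]
\end{theorem}

The corresponding exponents in \eqref{EGbounds} are $1/3$, $1/4$ and $2/9$. The proof has no case analysis, and it also recovers the sharp exponents for $p=4$ and $p=5$.

The other two results hold for all $p$. A \emph{splitting tree} on a finite set $S$ is a rooted tree whose nodes are subsets of $S$. Its root is $S$, its leaves are the singletons, and every other node is partitioned by its two children. A node with exactly two elements is a \emph{cherry}. A splitting tree is \emph{uniform} under an edge-coloring if, at each non-leaf node, all edges between the two children have the same color. A $p$-set with a uniform tree spans at most $p-1$ colors. By a theorem of Cameron and Heath (Theorem~\ref{CHtheorem} below), these sets are the only obstructions to a $(p,p)$-coloring, up to a factor $n^{o(1)}$ in the number of colors.

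\begin{theorem}\label{cherries}
Let $p\ge3$ and $n\ge p$. Let $g(n,p)$ be the least number of colors in an edge-coloring of $K_n$ in which no $p$-set has a uniform tree with at most two cherries. Then
\[
n^{1/(p-2)}-1\le g(n,p)\le 2(p-1)\,n^{1/(p-2)}.
\]
\end{theorem}

For trees with one cherry, an upper bound of this order is implicit in \cite{CH}. Theorem~\ref{cherries} shows that any improvement of the lower exponent in \eqref{EGbounds} must use trees with at least three cherries. For $p=6$ there is only one such shape.

The exponent guaranteed by the explicit colorings of \cite{CH} is of order $1/\log p$ for large $p$. Our last result closes the gap between explicit and probabilistic exponents.

\begin{theorem}\label{explicit}
For every fixed $p\ge3$ there is an explicit $(p,p)$-coloring of $K_n$ with at most $n^{2/(p-1)+o(1)}$ colors.
\end{theorem}

The lower bound in Theorem~\ref{cherries} follows from the argument of \cite{EG}, which we include.

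\begin{lemma}\label{greedy}
If $K_n$ is colored with $k<n^{1/(p-2)}-1$ colors, then some $p$-set has a uniform tree with one cherry.
\end{lemma}

\begin{proof}
We have $n>(k+1)^{p-2}\ge 1+k+\cdots+k^{p-2}$. Choose a vertex and pass to its largest monochromatic neighborhood. Doing this $p-2$ times leaves at least two vertices. Take two of them together with the $p-2$ chosen vertices, and split off the chosen vertices one at a time in order.
\end{proof}

These results fall short of the main question. They do not determine the exponent of $f(n,p,p)$ for any $p\ge6$, and they do not lower the exponent in \eqref{EGbounds} for $p\ge11$. Proposition~\ref{barrier} shows that our algebraic coloring cannot settle $p=6$, whichever subpolynomial coloring it is multiplied by.

Section~2 defines the colorings. Sections~3 and~4 bound the size of a uniform tree under each of them.

\section{The Constructions}

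Each construction is a product $\psi\times\chi$. The first factor is a known subpolynomial coloring. The second is either the symplectic coloring $\chi_S$ or the Euclidean coloring $\chi_E$.

\subsection{The Modified CFLS Coloring}

We use the following theorem, in which the sets described are called \emph{leftover} in \cite{CH}.

\begin{theorem}[{Cameron and Heath \cite[Theorem 1.1]{CH}}]\label{CHtheorem}
For each $p\ge3$ there is an explicit $(p,p-1)$-coloring $\psi$ of $K_n$ with $n^{o(1)}$ colors such that every $p$-set spanning exactly $p-1$ colors has a uniform tree whose $p-1$ non-leaf nodes carry distinct colors.
\end{theorem}

\subsection{The Symplectic Coloring}

Fix $d\ge1$, and let $\F$ be a finite field of characteristic two with $r$ elements. The vertex set is $\F^d$. Put
\[
\omega(x,y)=\sum_{i=1}^{\lfloor d/2\rfloor}\left(x_{2i-1}y_{2i}+x_{2i}y_{2i-1}\right)
\]
and
\[
\sigma(x,y)=
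\begin{cases}
\omega(x,y) & \text{if $d$ is even,}\\
\omega(x,y)+x_d+y_d & \text{if $d$ is odd.}
\end{cases}
\]
The function $\sigma$ is symmetric, is affine in each argument, and vanishes when $x=y$. For $x\ne y$, let $i$ be the first coordinate at which they differ, and define
\[
\chi_S(xy)=
\begin{cases}
\sigma(x,y) & \text{if } \sigma(x,y)\ne0,\\
(i,\,x_i+y_i) & \text{if } \sigma(x,y)=0.
\end{cases}
\]
Colors of the two kinds are regarded as different. The device used for the edges with $\sigma=0$ is taken from \cite{CH}.

There are at most $(d+1)(r-1)$ colors. Taking $r$ to be the least power of two with $r^d\ge n$, we obtain a coloring of $K_n$ with at most $2(d+1)n^{1/d}$ colors.

\subsection{The Euclidean Coloring}

Fix $D\ge1$. The vertex set is $[m]^D\times[m]$. We write a vertex as $x=(t_x,u_x)$, and think of it as a point $t_x\in\mathbb{R}^D$ with a weight $u_x$. Put
\[
P(x,y)=|t_x-t_y|^2+u_x+u_y,
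\]
where $|\cdot|$ is the Euclidean norm. Let $M=\lceil400\sqrt D\,\rceil+2$. For an integer $j\ge0$, let $h_j=2^j/(100\sqrt D)$ and define the label
\[
L_j(x)=\left(\lfloor t_x/h_j\rfloor \bmod M,\ \lfloor u_x/h_j\rfloor\right).
\]
The first entry is computed coordinatewise.

If $t_x=t_y$, call the edge $xy$ \emph{vertical} and set $\chi_E(xy)=\{u_x,u_y\}$. Otherwise let $j\ge0$ be the integer with $2^j\le|t_x-t_y|<2^{j+1}$, and set
\[
\chi_E(xy)=\left(j,\ \{L_j(x),L_j(y)\},\ P(x,y)\right).
\]
We call $2^j$ the \emph{scale} of this color.

There are at most $m^2$ vertical colors. Fix $j$ with $2^j\le m\sqrt D$. The label $L_j$ takes $O_D(m/2^j)$ values. Given the two labels, the sum $u_x+u_y$ lies in an interval of length $2h_j$, and $|t_x-t_y|^2<4^{j+1}$. So the integer $P(x,y)$ takes $O(4^j)$ values. Each scale therefore contributes $O_D(m^2)$ colors, and $\chi_E$ uses $O_D(m^2\log m)$ colors on $m^{D+1}$ vertices.

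\subsection{Combining the Constructions}

\begin{lemma}\label{combine}
If no $p$-set has a uniform tree under $\chi$, then $\psi\times\chi$ is a $(p,p)$-coloring.
\end{lemma}

\begin{proof}
Suppose that a $p$-set $S$ spans at most $p-1$ colors under $\psi\times\chi$. Then it spans exactly $p-1$ colors under $\psi$, so $\chi$ is constant on each color class of $\psi$ in $S$. The tree given by Theorem~\ref{CHtheorem} is then uniform under $\chi$, a contradiction.
\end{proof}

\section{Configurations Avoided by the Symplectic Coloring}

For a nonempty set $S\subseteq\F^d$, define
\[
K(S)=\Big\{\lambda\in\F^S:\ \sum_{y\in S}\lambda_y=0\ \text{ and }\ \sum_{y\in S}\lambda_y\,\sigma(x,y)=0\text{ for all }x\in S\Big\}
\]
and
\[
U(S)=\Big\{\sum_{y\in S}\lambda_y\,y:\ \lambda\in K(S)\Big\}\subseteq\F^d.
\]
Write $\kappa(S)=\dim K(S)$ and $\mu(S)=\dim U(S)$. Note that $\kappa(S)\le|S|-1$.

\subsection{A dimension count}

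Each dimension of $U(S)$ is paid for twice: it lies in the span of $S$, and it also imposes an equation on $S$.

\begin{lemma}\label{dimension}
For every nonempty $S\subseteq\F^d$,
\[
|S|-\kappa(S)\le d+1-2\mu(S).
\]
\end{lemma}

\begin{proof}
For $v\in\F^d$, define an affine function $\ell_v$ on $\F^d$ by $\ell_v(x)=\omega(x,v)$ if $d$ is even, and by $\ell_v(x)=\omega(x,v)+v_d$ if $d$ is odd. The map $v\mapsto\ell_v$ is linear and injective. If $\sum_y\lambda_y=0$ and $v=\sum_y\lambda_y y$, then
\[
\sum_{y\in S}\lambda_y\,\sigma(x,y)=\ell_v(x).
\]

In particular, every affine dependency among the points of $S$ belongs to $K(S)$. The space of these dependencies is thus the kernel of the surjection $K(S)\to U(S)$. So the affine hull of $S$ has dimension
\[
|S|-1-\kappa(S)+\mu(S).
\]

On the other hand, $\ell_v$ vanishes on $S$ for all $v\in U(S)$. A nonzero affine function that vanishes somewhere is nonconstant, so the linear parts of these functions form a space of dimension $\mu(S)$. Hence $S$ lies in an affine subspace of dimension $d-\mu(S)$. Comparing the two dimensions gives the lemma.
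\end{proof}

\subsection{Monochromatic complete bipartite graphs}

The next lemma is where the alternating property is used.

\begin{lemma}\label{join}
Let $X$ be the disjoint union of nonempty sets $A$ and $B$, and suppose that all edges between $A$ and $B$ have the same color under $\chi_S$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa(X)=\kappa(A)+\kappa(B)$ and $\mu(X)\ge\max\{\mu(A),\mu(B)\}$.
\item[(b)] $\kappa(X)=\kappa(A)+\kappa(B)+1$ and $\mu(X)\ge\max\{\mu(A),\mu(B)\}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\sigma$ has a constant value $\gamma$ on $A\times B$. For $\lambda\in\F^X$ with $\sum_y\lambda_y=0$, put
\[
s(\lambda)=\sum_{y\in A}\lambda_y=\sum_{y\in B}\lambda_y,
\]
where the two sums agree because the characteristic is two. Then $\lambda\in K(X)$ if and only if
\begin{equation}\label{rows}
\sum_{y\in A}\lambda_y\,\sigma(x,y)=\gamma\, s(\lambda)\qquad\text{for all }x\in A,
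\end{equation}
and the same holds with $B$ in place of $A$. So the kernel of the linear functional $s$ on $K(X)$ is exactly $K(A)\oplus K(B)$. It follows that $U(X)$ contains $U(A)$ and $U(B)$, and that (a) holds if $s$ vanishes on $K(X)$.

Otherwise $\kappa(X)=\kappa(A)+\kappa(B)+1$. Choose $\lambda\in K(X)$ with $s(\lambda)\ne0$. Multiplying \eqref{rows} by $\lambda_x$ and summing over $x\in A$ gives
\[
\gamma\,s(\lambda)^2=\sum_{x,y\in A}\lambda_x\lambda_y\,\sigma(x,y)=0.
\]
The last equality holds because the diagonal terms vanish and the other terms cancel in pairs. Hence $\gamma=0$, and the common color has the form $(i,\beta)$ with $\beta\ne0$.

This means that $a_i+b_i=\beta$ for all $a\in A$ and $b\in B$. So the $i$th coordinate is constant on $A$ and constant on $B$. Every vector in $U(A)$ or $U(B)$ therefore has $i$th coordinate zero. But the vector $\sum_y\lambda_y y\in U(X)$ has $i$th coordinate $s(\lambda)\beta\ne0$. This proves (b).
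\end{proof}

\subsection{Uniform trees}

\begin{lemma}\label{treesize}
If $S$ has a uniform tree under $\chi_S$, then
\[
|S|\le\max_{h\in\{0,1,2,\ldots\}}2^h(d+1-2h).
\]
\end{lemma}

\begin{proof}
Put $\delta(X)=|X|-\kappa(X)\ge1$. We show by induction from the leaves that $|X|\le2^{\mu(X)}\delta(X)$ for every node $X$. This is clear for a leaf. Let $X$ have children $A$ and $B$, and put $h=\max\{\mu(A),\mu(B)\}$. By induction,
\[
|X|\le 2^h\left(\delta(A)+\delta(B)\right).
\]
In case (a) of Lemma~\ref{join} we have $\delta(X)=\delta(A)+\delta(B)$ and $\mu(X)\ge h$. In case (b) we have
\[
\delta(X)=\delta(A)+\delta(B)-1\ge\tfrac12\left(\delta(A)+\delta(B)\right)
\]
and $\mu(X)\ge h+1$. The claim follows in both cases. Now take $X=S$ and use Lemma~\ref{dimension}, which says that $\delta(S)\le d+1-2\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=2,3,4,5$, the maximum in Lemma~\ref{treesize} equals $3,4,6,8$ respectively. By Lemma~\ref{combine}, the product $\psi\times\chi_S$ is a $(p,p)$-coloring whenever $p$ exceeds this maximum, and it uses at most $n^{1/d+o(1)}$ colors. The cases $d=4$ and $d=5$ give the theorem. The cases $d=2$ and $d=3$ give the known sharp exponents for $p=4$ and $p=5$.
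\end{proof}

\begin{lemma}\label{twocherries}
If $S$ has a uniform tree under $\chi_S$ with at most two cherries, then $|S|\le d+1$.
\end{lemma}

\begin{proof}
Let $j(X)$ be the number of cherries in the subtree rooted at $X$. We show by induction that $\kappa(X)\le j(X)\mu(X)$. For a leaf both sides are zero. Let $X$ have children $A$ and $B$. Then $j(X)\ge1$ and $j(X)\ge j(A)+j(B)$. In case (a) of Lemma~\ref{join},
\[
\kappa(X)\le j(A)\mu(A)+j(B)\mu(B)\le j(X)\mu(X).
\]
In case (b),
\[
\kappa(X)\le j(X)\left(\mu(X)-1\right)+1\le j(X)\mu(X).
\]
Thus $\kappa(S)\le2\mu(S)$, and Lemma~\ref{dimension} gives $|S|\le d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cherries}]
The lower bound is Lemma~\ref{greedy}. For the upper bound, use $\chi_S$ with $d=p-2$ and apply Lemma~\ref{twocherries}.
\end{proof}

\subsection{A configuration that is not avoided}

For $d=4$, Lemma~\ref{twocherries} rules out every tree on six vertices except the one with three cherries. That tree survives even after multiplying by a coloring with polynomially many colors.

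\begin{proposition}\label{barrier}
Let $d=4$, and let $c$ be any edge-coloring of the complete graph on $\F^4$ with $k$ colors, where $2k^6<r$. Then some six vertices span at most five colors under $\chi_S\times c$.
\end{proposition}

\begin{proof}
Consider the lines
\[
\Lambda=\{(a,0,1,0):a\in\F\},\qquad
\Lambda_\gamma=\{(a,0,\gamma,1):a\in\F\}\quad(\gamma\in\F).
\]
Under $\chi_S$, every edge from $\Lambda$ to any $\Lambda_\gamma$ has color $1$. For $\gamma\ne\gamma'$, every edge from $\Lambda_\gamma$ to $\Lambda_{\gamma'}$ has color $\gamma+\gamma'$.

Fix $k+1$ points of $\Lambda$. Each of the $r^2$ points on the lines $\Lambda_\gamma$ is joined to two of them in the same color under $c$. There are $k\binom{k+1}{2}\le k^3$ choices for the pair and the color. So some set $Z$ of at least $r^2/k^3$ points makes the same choice, say with the pair $\{x,x'\}$.

If at most one line $\Lambda_\gamma$ contained more than $k^3$ points of $Z$, we would have $|Z|\le r+rk^3<r^2/k^3$. So there are two such lines. Fix $k+1$ points of $Z$ on the first of them. By the same pigeonhole argument, two points $z,z'\in Z$ on the second line are joined in a single color under $c$ to the same pair $y,y'$ of fixed points.

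The set $\{x,x',y,y',z,z'\}$ now has a uniform tree under $\chi_S\times c$. It splits first into $\{x,x'\}$ and $\{y,y',z,z'\}$, and the second part splits into $\{y,y'\}$ and $\{z,z'\}$.
\end{proof}

\section{Configurations Avoided by the Euclidean Coloring}

We show that the points $t_x$ of a set with a uniform tree are affinely independent. The argument is a weighted version of the known fact that a finite ultrametric subset of Euclidean space is affinely independent \cite{Lemin}. The labels $L_j$ force the scale to drop at each step down the tree.

\begin{lemma}\label{small}
Let $A$ and $B$ be disjoint nonempty sets such that all edges between them have the same color under $\chi_E$. If this color is vertical, then $|A|=|B|=1$. If it has scale $R$, then
\[
|t_a-t_{a'}|\le R/100\qquad\text{and}\qquad|u_a-u_{a'}|\le R/100
\]
for all $a,a'\in A$, and the same holds in $B$.
\end{lemma}

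\begin{proof}
Fix $a,a'\in A$ and $b\in B$. In the vertical case, $t_a=t_b=t_{a'}$ and $\{u_a,u_b\}=\{u_{a'},u_b\}$, so $a=a'$.

Otherwise let $R=2^j$. Since $\{L_j(a),L_j(b)\}=\{L_j(a'),L_j(b)\}$, we have $L_j(a)=L_j(a')$. This gives $|u_a-u_{a'}|\le h_j\le R/100$. Both $t_a$ and $t_{a'}$ are within $2R$ of $t_b$, so $|t_a-t_{a'}|<4R=400\sqrt D\,h_j$. Corresponding coordinates of $\lfloor t_a/h_j\rfloor$ and $\lfloor t_{a'}/h_j\rfloor$ therefore differ by less than $M$. They are congruent modulo $M$, so they are equal. Hence $|t_a-t_{a'}|\le h_j\sqrt D=R/100$.

The argument for $B$ is the same.
\end{proof}

\begin{lemma}\label{independent}
If $|S|\ge3$ and $S$ has a uniform tree under $\chi_E$, then the points $t_x$, $x\in S$, are affinely independent. In particular, $|S|\le D+1$.
\end{lemma}

\begin{proof}
First, no node carries a vertical color. By Lemma~\ref{small} such a node would be a cherry $\{a,b\}$ with $t_a=t_b$. It is not the root. Its parent has at least three elements, so the parent's color is not vertical. Any vertex $y$ in the sibling of $\{a,b\}$ then satisfies $P(y,a)=P(y,b)$. This gives $u_a=u_b$, a contradiction.

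For a non-leaf node $X$, let $R(X)\ge1$ be the scale of its color. For a leaf, put $R(X)=0$. Let $W(X)=\max_{x,y\in X}|u_x-u_y|$. We prove the following three statements by induction from the leaves.
\begin{enumerate}
\item[(i)] The points $t_x$, $x\in X$, are affinely independent.
\item[(ii)] Their affine hull contains a point $z_X$ such that $|t_x-z_X|^2+u_x$ has the same value $\rho_X$ for all $x\in X$.
\item[(iii)] $|t_x-z_X|\le4R(X)+W(X)$ for all $x\in X$.
\end{enumerate}
For a leaf $\{x\}$, take $z_X=t_x$.

Now let $X$ have children $A$ and $B$, and write $R=R(X)$ and $W=W(X)$. By Lemma~\ref{small}, each of $R(A)$, $W(A)$, $R(B)$ and $W(B)$ is at most $R/100$. So (iii) gives
\begin{equation}\label{near}
|t_a-z_A|\le R/20\quad(a\in A),\qquad |t_b-z_B|\le R/20\quad(b\in B).
\end{equation}
Since $R\le|t_a-t_b|<2R$, the distance $\Delta=|z_B-z_A|$ satisfies
\[
0.9R\le\Delta\le2.1R.
\]

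Let $V_A$ be the linear span of the differences $t_a-t_{a'}$ with $a,a'\in A$, and define $V_B$ in the same way. Fix $b\in B$. Both $|t_a-t_b|^2+u_a$ and $|t_a-z_A|^2+u_a$ are independent of $a\in A$. Subtracting shows that $t_b-z_A$ is orthogonal to $V_A$. As this holds for every $b\in B$, both $V_B$ and $z_B-z_A$ are orthogonal to $V_A$. By symmetry, $z_B-z_A$ is also orthogonal to $V_B$. Since $\Delta>0$, the affine hull of the points $t_x$, $x\in X$, has dimension
\[
(|A|-1)+(|B|-1)+1=|X|-1.
\]
This proves (i).

Next put
\[
\theta=\frac{\Delta^2+\rho_B-\rho_A}{2\Delta},\qquad z_X=z_A+\frac{\theta}{\Delta}(z_B-z_A).
\]
By the orthogonality just shown, $|t_x-z_X|^2+u_x$ equals $\rho_A+\theta^2$ on $A$ and $\rho_B+(\Delta-\theta)^2$ on $B$. These two numbers agree by the choice of $\theta$, which proves (ii).

Finally, \eqref{near} gives $|\rho_A-\rho_B|\le W+R^2/400$. Using $R\ge1$, we get
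\[
|\theta|\le1.05R+\frac{W+R^2/400}{1.8R}\le1.1R+W.
\]
So for every $x\in X$,
\[
|t_x-z_X|\le R/20+\Delta+|\theta|\le4R+W.
\]
This proves (iii) and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Take $D=p-2$ and $m=\lceil n^{1/(p-1)}\rceil$, and restrict $\chi_E$ to any $n$ of its $m^{p-1}$ vertices. It uses $O_p(n^{2/(p-1)}\log n)$ colors. By Lemma~\ref{independent}, no $p$-set has a uniform tree. By Lemma~\ref{combine}, the product $\psi\times\chi_E$ is a $(p,p)$-coloring, and it uses at most $n^{2/(p-1)+o(1)}$ colors.
\end{proof}

\end{document}
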